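\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Supp}{\mathsf{Supp}}

\title{Fourier Sparsity of Delta Functions,\\One Coordinate at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{delta function} on $\Z_m^r$ equals $1$ at the origin and $0$ on the rest of $\{0,1\}^r$. Ghasemi and Kopparty showed that such a function has at least $r+1$, and at least $(\frac{m}{m-1})^r$, nonzero Fourier coefficients. From this they deduced a limitation of Matching Vector based Private Information Retrieval (PIR).

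We prove both bounds with one short inductive step: subtracting a suitable multiple of a translate removes a coordinate, together with at least a $1/m$ fraction of the characters. We also prove the bound $r+1$ without induction, by exhibiting a triangular matrix. Both proofs allow unequal moduli and general fields.
\end{abstract}

\section{Introduction}

This paper is about how many characters are needed to single out one vertex of the Boolean hypercube. Two notions are involved, both for functions $f$ on the group $\Z_m^r$.
\begin{itemize}
\item {\bf Fourier sparsity:} the least number of characters whose span contains $f$.
\item {\bf Delta function:} a function that agrees on $\{0,1\}^r$ with the indicator of the origin. Its other values are arbitrary.
\end{itemize}
The main theorem of Ghasemi and Kopparty~\cite{GK} estimates the smallest Fourier sparsity of a delta function. Our aim is a simpler proof of that theorem.

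\subsection{Overview of Results}

The theorem has two lower bounds, $r+1$ and $(\frac{m}{m-1})^r$. It also has two constructions, with sparsity $r+1$ when $m>r$, and at most $m^{r/(m-1)}$ when $(m-1)\mid r$.

The work lies in the lower bounds, and these are what we simplify. Both follow from one observation:
\begin{quote}
\emph{A delta function of sparsity $t$ in $r$ coordinates yields a delta function of sparsity at most $t-t/m$ in $r-1$ coordinates.}
\end{quote}
Each step loses at least one character, which gives the first bound. Each step loses at least a $1/m$ fraction of the characters, which gives the second. The same proof applies to $\prod_i\Z_{m_i}$.

The constructions of~\cite{GK} are already short. We include them, unchanged apart from normalization, so that the whole theorem is proved here.

\subsubsection*{Earlier proofs}

Ghasemi and Kopparty build an auxiliary function supported on the hypercube and find its spectrum. They combine it with the convolution formula and the spectrum of a point mass to get a covering of the dual group. From the covering they obtain $r+1$ by diagonalization, the exponential bound by counting, and a common refinement by a further induction. Their second proof of $r+1$, revisited by Gupte and Ragavan~\cite{GR}, diagonalizes against a polynomial identity in $r$ variables.

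The lower bounds also have an older history. Aichinger, Gr\"unbacher and Hametner~\cite[Theorem 2.2]{AGH} proved the exponential bound in the language of sparse polynomials, using difference operators and a covering lemma. For equal moduli the problem goes back to Meshulam's work on zero-sum sequences~\cite{Mes}, which is the closest to ours.\footnote{The descriptions of the arguments in \cite{Mes} and \cite{AGP} are from memory.} Meshulam obtains the refined bound by applying induction to all $m$ functions $f(\cdot,0)-\omega^i f(\cdot,1)$, where $\omega$ is a primitive $m$-th root of unity. He then relates their $m$ spectra to the spectrum of $f$, using partial Fourier transforms and an inequality for unions and intersections of sets.

\subsubsection*{Techniques}

We use only one of Meshulam's $m$ functions, namely the one that cancels the most characters. Choosing a root of unity greedily in this way is also an old idea: it appears in the proof of the van Emde Boas--Kruyswijk bound on the Davenport constant given in~\cite[Theorem 1.1]{AGP}. Our contribution is to notice that these two ideas together leave nothing else to do. The proof is one use of the pigeonhole principle and one displayed identity. It computes no Fourier transform, and it needs no covering, diagonalization or comparison of several spectra.

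Our second proof of $r+1$ is a rank argument. Ghasemi and Kopparty treat delta functions on $\{-1,0,1\}^r$ by finding an identity matrix among the values $f(y-x)$~\cite[Claim 3.14]{GK}. A triangular matrix is just as good, as in the shift bound of coding theory~\cite{vLW,FHX}. We observe that a maximal chain in $\{0,1\}^r$ supplies one. This is a linear-algebraic version of the classical prefix-sum argument for zero-sum subsequences, and we have not seen it applied to this problem.

\subsection{Matching Vector PIRs}

In the PIR schemes of~\cite{Efr,GKS}, the number of servers is the number of monomials of an \emph{$S$-decoding polynomial}. For the canonical set $S$ modulo a product of $r$ distinct primes, such a polynomial is a delta function in other notation~\cite{GK}, so at least $r+1$ servers are needed. Gupte and Ragavan~\cite{GR} have since shown that $r+1$ is attained for suitable primes and fields. Their result is unconditional for $r\le 14$, and holds for all $r$ under a number-theoretic conjecture.

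\subsection{Questions}

Our arguments do not settle the following two questions from~\cite{GK}.
\begin{enumerate}
\item For fixed $m\geq 3$, what is the exponential growth rate of the least sparsity? See~\cite{GGWZ} for recent related work on the Davenport constant.
\item Over $\C$, with distinct prime moduli, must the sparsity be at least $2^r$? Appendix~\ref{sec:complex} gives a short proof of the known case $r=2$.
\end{enumerate}

\section{Main Result}

Throughout, $G=\Z_{m_1}\times\cdots\times\Z_{m_r}$ with all $m_i\ge2$, and $\F$ is any field containing a primitive $m_i$-th root of unity for each $i$. This is the setting of~\cite{GK}. We write $e_1,\dots,e_r$ for the standard generators of $G$, and $|\Supp(\widehat f)|$ for the Fourier sparsity of $f:G\to\F$.

\begin{definition}
Let $0\in B\subseteq G$. A function $f:G\to\F$ is \emph{delta on $B$} if $f(0)=1$ and $f$ vanishes on $B\setminus\{0\}$.
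\end{definition}

The next statement is Theorem 2.2 of~\cite{GK}, with the lower bounds in the more general form of Theorems 3.6 and 3.9 there.

\begin{theorem}\label{thm:main}
Every $f:G\to\F$ that is delta on $\{0,1\}^r$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item $|\Supp(\widehat f)|\ge r+1$;
\item $|\Supp(\widehat f)|\ge\prod_{i=1}^r\frac{m_i}{m_i-1}$.
\end{enumerate}
Conversely, for $G=\Z_m^r$:
\begin{enumerate}[label=(\roman*),start=3]
\item if $m>r$, some delta function on $\{0,1\}^r$ has sparsity exactly $r+1$;
\item if $(m-1)\mid r$, some delta function on $\{0,1\}^r$ has sparsity at most $m^{r/(m-1)}$.
\end{enumerate}
\end{theorem}

We also prove the two companion results, Theorems 2.4 and 2.5 of~\cite{GK}.

\begin{definition}
Let $m=p_1\cdots p_r$ be a product of distinct primes, and let $\gamma\in\F$ be a primitive $m$-th root of unity. The \emph{canonical set} $S\subseteq\Z_m$ consists of the residues that are $0$ or $1$ modulo every $p_i$. An \emph{$S$-decoding polynomial} is a $P\in\F[Z]$ with $P(1)=1$ and $P(\gamma^s)=0$ for all $s\in S\setminus\{0\}$.
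\end{definition}

\begin{theorem}\label{thm:decoding}
For the canonical set $S$, every $S$-decoding polynomial has at least $r+1$ monomials.
\end{theorem}

\begin{theorem}\label{thm:ternary}
Every $f:G\to\F$ that is delta on $\{-1,0,1\}^r$ satisfies $|\Supp(\widehat f)|\ge2^r$.
\end{theorem}

\section{Bounds for Delta Functions}

\subsection{Basic Facts about Characters}

A \emph{character} of $G$ is a homomorphism $\psi:G\to\F^\times$. Products of characters are characters, and so are their restrictions to subgroups. The characters form a basis of the functions $G\to\F$, and $\widehat f$ lists the coefficients of $f$ in this basis. In particular, a linear combination of $t$ characters, not necessarily distinct, has sparsity at most $t$.

\subsection{Bounds on the Boolean Hypercube}

\paragraph{Both lower bounds.}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
We induct on $r$. Write $f=\sum_{j=1}^t c_j\psi_j$, where the $\psi_j$ are characters and $t=|\Supp(\widehat f)|$. Since $f(0)=1$ we have $t\ge1$, which settles $r=0$.

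Let $r\ge1$. Each $\psi_j(e_r)$ is an $m_r$-th root of unity, so some value $\lambda$ occurs for at least $t/m_r$ indices $j$. On the subgroup $\{x\in G: x_r=0\}\cong\prod_{i<r}\Z_{m_i}$, define
\[
g(x)\;=\;f(x)-\frac{f(x+e_r)}{\lambda}\;=\;\sum_{j=1}^t c_j\Bigl(1-\frac{\psi_j(e_r)}{\lambda}\Bigr)\psi_j(x).
\]
If $x$ is Boolean, then $x+e_r$ is Boolean and nonzero, so $g(x)=f(x)$. Thus $g$ is delta on $\{0,1\}^{r-1}$. At least $t/m_r$ terms of the sum vanish, so $g$ has sparsity $t'\le t-t/m_r$. By induction,
\[
t\;>\;t'\;\ge\;r
\qquad\text{and}\qquad
t\;\ge\;\frac{m_r}{m_r-1}\,t'\;\ge\;\prod_{i=1}^r\frac{m_i}{m_i-1}.\qedhere
\]
\end{proof}

Since $t$ is an integer, we may round up at each step. The same proof therefore gives $t\ge a_r$, where $a_0=1$ and $a_i=\lceil\frac{m_i}{m_i-1}a_{i-1}\rceil$. This is the refined sparsity bound of~\cite[Appendix A]{GK} and, for equal moduli, of~\cite{Mes}.

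\paragraph{Upper bounds.} These are the constructions of~\cite[Lemma 3.11 and Theorem 3.13]{GK}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) and (iv)]
Let $\omega$ be a primitive $m$-th root of unity. For a set $A$ of fewer than $m$ coordinates, put
\[
\chi_A(x)=\omega^{\sum_{i\in A}x_i},
\qquad
f_A(x)=\prod_{k=1}^{|A|}\frac{\chi_A(x)-\omega^k}{1-\omega^k}.
\]
Suppose $x$ is Boolean, with $k$ ones in $A$. If $k=0$ then $f_A(x)=1$, and otherwise the $k$-th factor vanishes. Also $f_A$ is a polynomial of degree $|A|$ in the character $\chi_A$, so its sparsity is at most $|A|+1$.

For (iii), take $A=\{1,\dots,r\}$; the sparsity is exactly $r+1$ by (i). For (iv), split the coordinates into $r/(m-1)$ sets $A$ of size $m-1$. The product of the $f_A$ is delta on $\{0,1\}^r$, and expanding it gives at most $m^{r/(m-1)}$ characters.
\end{proof}

Theorem~\ref{thm:main} is now fully proved.

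\subsection{Bounds from a Triangular Matrix}

The following lemma gives Theorem~\ref{thm:ternary}, as well as an independent proof of the bound $r+1$.

\begin{lemma}\label{lem:triangular}
Let $f:G\to\F$ have $f(0)=1$, and let $u_1,\dots,u_n\in G$ satisfy $f(u_\ell-u_k)=0$ whenever $k<\ell$. Then $|\Supp(\widehat f)|\ge n$.
\end{lemma}

\begin{proof}
The matrix $\bigl(f(u_\ell-u_k)\bigr)_{k,\ell}$ is triangular with ones on the diagonal, so it has rank $n$. If $f=\sum_{j=1}^tc_j\psi_j$, then this matrix is the sum of the $t$ matrices $\bigl(c_j\psi_j(-u_k)\psi_j(u_\ell)\bigr)_{k,\ell}$, each of rank at most one. Hence $t\geq n$.
\end{proof}

\begin{proof}[Second proof of Theorem~\ref{thm:main}(i)]
Apply Lemma~\ref{lem:triangular} to the $r+1$ points
\[
0,\quad e_1,\quad e_1+e_2,\quad\dots,\quad e_1+\cdots+e_r.
\]
A later point minus an earlier one is a nonzero Boolean vector.
\end{proof}

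This proof uses only $\binom{r+1}{2}$ of the $2^r-1$ prescribed zeros of $f$, namely those whose ones form an interval.

\begin{proof}[Proof of Theorem~\ref{thm:ternary}]
As in~\cite{GK}, take the $2^r$ points of $\{0,1\}^r$. The difference of any two distinct ones is a nonzero element of $\{-1,0,1\}^r$, so Lemma~\ref{lem:triangular} applies with $n=2^r$.
\end{proof}

\section{From Delta Functions to Decoding Polynomials}

The limitation on Matching Vector PIRs in~\cite[Section 4]{GK} rests on Theorem~\ref{thm:decoding}. We deduce that theorem by the translation given there.

\begin{proof}[Proof of Theorem~\ref{thm:decoding}]
If $P$ has $t$ monomials, then $f(s)=P(\gamma^s)$ is a linear combination of $t$ characters $s\mapsto\gamma^{as}$ of $\Z_m$. The Chinese remainder isomorphism $\Z_m\cong\prod_i\Z_{p_i}$ carries $S$ to $\{0,1\}^r$, so $f$ is delta on $\{0,1\}^r$. Theorem~\ref{thm:main}(i) gives $t\ge r+1$.
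\end{proof}

\begin{thebibliography}{GGWZ26}

\bibitem[AGH23]{AGH}
E.~Aichinger, S.~Gr\"unbacher and P.~Hametner.
Zero testing and equation solving for sparse polynomials on rectangular domains.
arXiv:2305.19669, 2023.

\bibitem[AGP94]{AGP}
W.~R. Alford, A.~Granville and C.~Pomerance.
There are infinitely many Carmichael numbers.
\emph{Annals of Mathematics}, 139:703--722, 1994.

\bibitem[Efr09]{Efr}
K.~Efremenko.
3-query locally decodable codes of subexponential length.
In \emph{STOC}, pages 39--44, 2009.

\bibitem[FHX18]{FHX}
T.~Feng, H.~D.~L. Hollmann and Q.~Xiang.
The shift bound for abelian codes and generalizations of the Donoho--Stark uncertainty principle.
arXiv:1804.00367, 2018.

\bibitem[GGWZ26]{GGWZ}
W.~Gao, A.~Geroldinger, G.~Wang and X.~Zeng.
A disproof of the van Emde Boas--Kruyswijk conjecture on the Davenport constant.
arXiv:2611.24775, 2026.

\bibitem[GK26]{GK}
F.~Ghasemi and S.~Kopparty.
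Fourier sparsity of delta functions and matching vector PIRs.
In \emph{ITCS}, 2026. Numbering follows the arXiv version of December 2025.

\bibitem[GKS25]{GKS}
F.~Ghasemi, S.~Kopparty and M.~Sudan.
Improved PIR schemes using matching vectors and derivatives.
In \emph{STOC}, pages 1648--1656, 2025.

\bibitem[GR26]{GR}
A.~Gupte and S.~Ragavan.
Exponentially fewer-server PIR from sparser $S$-decoding polynomials.
arXiv:2607.22033, 2026.

\bibitem[Mes90]{Mes}
R.~Meshulam.
An uncertainty inequality and zero subsums.
\emph{Discrete Mathematics}, 84:197--200, 1990.

\bibitem[vLW86]{vLW}
J.~H. van Lint and R.~M. Wilson.
On the minimum distance of cyclic codes.
\emph{IEEE Transactions on Information Theory}, 32:23--40, 1986.

\end{thebibliography}

\appendix

\section{Two coprime moduli over $\C$}\label{sec:complex}

This appendix is not needed for the main result. Proposition C.1 of~\cite{GK} is proved there with M\"obius transformations of the unit disk. We show that complex conjugation is enough. The first identity below is the case $r=2$ of the polynomial identity in~\cite{GK}, and the idea of using it to isolate a single term is from~\cite{GR}.

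\begin{proposition}
If $\gcd(m_1,m_2)=1$ and $f:\Z_{m_1}\times\Z_{m_2}\to\C$ is delta on $\{0,1\}^2$, then $|\Supp(\widehat f)|\ge4$.
\end{proposition}

\begin{proof}
Otherwise $f(x,y)=\sum_{k=1}^3c_k\alpha_k^x\beta_k^y$ with $\alpha_k^{m_1}=\beta_k^{m_2}=1$, where we allow $c_k=0$. For all nonzero $\lambda,\mu$,
\[
1=f(0,0)-\frac{f(1,0)}{\lambda}-\frac{f(0,1)}{\mu}+\frac{f(1,1)}{\lambda\mu}
=\sum_{k=1}^3c_k\Bigl(1-\frac{\alpha_k}{\lambda}\Bigr)\Bigl(1-\frac{\beta_k}{\mu}\Bigr).
\]
For $\{i,j,k\}=\{1,2,3\}$, the choice $\lambda=\alpha_i$, $\mu=\beta_j$ gives
\[
c_k\,(1-\alpha_k/\alpha_i)\,(1-\beta_k/\beta_j)=1.
\]
All three factors are therefore nonzero, and so $\alpha_1,\alpha_2,\alpha_3$ are distinct. Divide this equation by its complex conjugate, using $(1-z)/(1-\bar z)=-z$ for $|z|=1$, $z\ne1$. We get $\alpha_i\beta_j=\alpha_k\beta_k\,c_k/\overline{c_k}$. The right side depends only on $k$, so $\alpha_1\beta_2=\alpha_2\beta_1$. Then $\alpha_1/\alpha_2=\beta_1/\beta_2$ has order dividing both $m_1$ and $m_2$. Hence $\alpha_1=\alpha_2$, a contradiction.
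\end{proof}

\end{document}
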